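\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\dist}{d_{\mathcal G}}
\newcommand{\bk}{\bar\kappa}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\bf Pipelined Distributed Predictive Control for Networked Systems under Uncertainty: Optimal Regret at a Constant Communication Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online control of a networked linear system in which each node has a $k$-step forecast of its own costs and disturbances and communicates over a radius $\kappa$ in each time step. Xu, Kar and Qu proved regret $O((\delta^k+\delta^\kappa)T)$ for truncated predictive control, provided that $\kappa$ is at least logarithmic in the network size and the graph grows subexponentially. We give an input-to-state stable controller with regret
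\[
O\big(\rho^{2k(\kappa+1)/(\kappa+2)}\,T+\rho^{\kappa}\big),\qquad \rho=\frac{\sqrt\chi-1}{\sqrt\chi+1}\le\delta,
\]
where $\chi$ is the condition number of the problem. The limited radius is thus paid for once, at start-up. The result holds on every graph and for time-varying dynamics, with constants independent of the network size. The radius need only exceed an explicit stabilization threshold. Lower bounds show that both exponents and the threshold are sharp. Forecast errors of any size preserve stability and enter the regret quadratically, with optimal weights.
\end{abstract}

\section{Introduction}

Power grids, buildings and traffic networks are run by many local controllers, each of which can exchange only a few messages between two control actions. These controllers often have forecasts of their own loads and prices. Two resources therefore limit their performance: the forecast horizon $k$ and the communication radius $\kappa$.

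The role of the radius has been studied through spatial decay. On graphs of subexponential growth, truncating the optimal LQR gain to $\kappa$ hops loses an amount exponentially small in $\kappa$ \cite{Shin}. Under the same growth condition, Zhou and Matias \cite{ZM} obtain size-independent LQR architectures from decay in space and time. Predictive system level synthesis \cite{PredSLS} bounds regret in terms of the communication range and the forecast error. Constraints on the speed of information are classical in this literature \cite{BV}.

The role of the horizon has been studied mostly for a single controller. For quadratic costs, \cite{Yu} gives matching exponential bounds in $k$, and \cite{Zhang} treats inexact forecasts. Perturbation analysis extends exponential regret bounds to strongly convex costs and time-varying systems \cite{Lin21,Lin22}. Receding horizon gradient methods \cite{LQL,LCL,LL} take another route: they spread the iterations of an offline method over the forecast window.

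Xu, Kar and Qu \cite{XKQ} combined the two resources in their distributed truncated predictive control (DTPC) algorithm. For networked online optimization without plant dynamics, Lin et al.\ \cite{LPC} had obtained a competitive ratio with one exponential term for each resource; see also \cite{BMW}. In both bounds, a longer forecast stops helping once the radius becomes the bottleneck. However, a forecast is known $k$ steps before it is needed, and in that time it could travel about $k\kappa$ hops. This suggests a question: \emph{is the regret of order $\delta^\kappa$ per step unavoidable, and what is the best trade-off between $k$ and $\kappa$?}

\textbf{Contribution}: We show that this regret is avoidable, and we find the optimal trade-off. Our algorithm, pipelined distributed predictive control (PDPC), uses no more communication rounds per step than DTPC, but passes intermediate results on from one step to the next. Its regret per step decays like $\rho^{2\omega k}$, where $\omega=(\kappa+1)/(\kappa+2)$. A variant that relays nothing, and reads only the $\kappa$-hop data available to DTPC, has competitive ratio $1+O(\rho^{2k}+\rho^\kappa)$. Both guarantees dispense with the graph growth, controllability and local stabilizability assumptions of \cite{XKQ}, and with all dependence on the number of nodes. Both cover time-varying dynamics, which \cite{XKQ} left open. We prove matching lower bounds for all local controllers, including a sharp threshold on $\kappa$ below which no forecast horizon permits stabilization.

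For uncertain forecasts we remove the accuracy conditions of \cite{XKQ} and the square-root term in their regret bound. In their first example, the regret improves from $O(\sqrt{T\log T})$ to $O(\log T)$.

\textbf{Notation}: Norms are Euclidean or induced Euclidean norms. Square brackets select nodes, as in $x[i]$ and $A[i,i']$, and $s^+=\max(s,0)$. Except in the lower bounds, $C$ denotes a constant that may change from line to line and depends only on the parameters $(\mu,L,\sigma_-,\sigma_+,a)$ defined below. In particular it is independent of the graph and of $N$, $T$, $k$ and $\kappa$.

\section{Problem Setup and Preliminaries}
\subsection{Problem Setting}

Let $\mathcal G$ be an undirected graph on $N$ nodes with distance $\dist$. The system is
\begin{equation}\label{eq:dyn}
x_{t+1}=A_tx_t+B_tu_t+w_t,\qquad 0\le t<T,
\end{equation}
where $A_t[i,i']$ and $B_t[i,i']$ vanish if $\dist(i,i')>1$. A trajectory costs $\sum_{t=0}^Tf_t(x_t)+\sum_{t=0}^{T-1}c_{t+1}(u_t)$, with $f_t(x)=\sum_if_t[i](x[i])$ and $c_t(u)=\sum_ic_t[i](u[i])$. The regret of an algorithm is $\Reg=\cost(ALG)-\cost(OPT)$, where $OPT$ is the centralized offline optimum.

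Collect the decisions in $z=(z_0,\dots,z_T)$, with \emph{blocks} $z_0=u_0$, $z_T=x_T$ and $z_s=(x_s,u_s)$ otherwise. Let $h(z)$ be the total cost without the constant $f_0(x_0)$. Then \eqref{eq:dyn} reads $Jz=b$, where
\[
(Jz)_s=x_{s+1}-A_sx_s-B_su_s,\qquad b_0=w_0+A_0x_0,\qquad b_s=w_s\quad(s\ge1),
\]
and the term $A_0x_0$ is omitted from $(Jz)_0$. The optimum $z^*$ minimizes $h$ subject to $Jz=b$. We write $J_{s,s'}$ for the same matrix formed on the time interval from $s$ to $s'$, so that $J=J_{0,T}$.

\begin{definition}\label{def:reg}
For $0<\sigma_-<\sigma_+$ and $a\ge0$, the system is $(\sigma_-,\sigma_+,a)$-regular if $\norm{A_t}\le a$ for all $t$ and
$\sigma_-^2I\preceq J_{s,s'}J_{s,s'}^\top\preceq\sigma_+^2I$ for all $0\le s<s'\le T$.
\end{definition}

The lower bound expresses uniform stabilizability. It says that a centralized controller starting from rest, and knowing $w$, can keep the norm of the trajectory below $\norm w/\sigma_-$.

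The information tuple of node $i$ for time $s$ consists of $w_s[i]$, $f_s[i]$, $c_{s+1}[i]$, and its own rows and columns of $A_s$ and $B_s$. Put $\bk=\kappa+1$.

\begin{definition}\label{def:local}
A $(k,\kappa)$-local controller operates as follows. At the start of step $t$, each node receives its own tuples for times $t,\dots,t+k-1$. The step consists of $\bk$ rounds, in each of which a node may send any message to its neighbours and then compute. Node $i$ measures $x_t[i]$ after the first round and applies $u_t[i]$ after the last. The controller is non-relaying if $u_t[i]$ depends only on the present and past states and tuples of the nodes within distance $\kappa$ of $i$.
\end{definition}

Within one step, states thus travel $\kappa$ hops and tuples travel $\kappa+1$ hops. These are the radii used by DTPC, which reads states within $\kappa$ hops and input costs within $\kappa+1$ hops.

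\textbf{Exact and uncertain forecasts.} With exact forecasts the tuples are correct. With uncertain forecasts, the tuple for time $s$ issued at time $t$ contains estimates $\hat w_{s|t}$, $\hat f_{s|t}$ and $\hat c_{s+1|t}$. We call $s-t$ its \emph{lead}. As in \cite{XKQ}, the matrices are always correct.

\section{Background}
\subsection{Truncated Predictive Control}
In DTPC, at each step, node $i$ sets the states and disturbances outside its $\kappa$-hop neighbourhood to zero. It solves the resulting $k$-step optimal control problem and applies its own component of the first input. Nothing is carried over to the next step.

\subsection{Prior Results}
The analysis in \cite{XKQ} assumes time-invariant controllable dynamics, stabilizability of all large enough truncated subsystems, and subexponential growth of $\mathcal G$. For $k$ large and $\kappa$ at least of order $\log N/\log(1/\delta)$, Theorem 1 of \cite{XKQ} gives an input-to-state stability (ISS) bound with gain proportional to $N$, and
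\begin{equation}\label{eq:old1}
\Reg=O\big((\delta^k+\delta^\kappa)T\big).
\end{equation}
Here $\delta=\max(\delta_{\mathcal S},\delta_{\mathcal T})<1$ is the larger of a spatial and a temporal decay constant. Their Theorem 2 requires the forecast errors to be sufficiently small, and gives
\begin{equation}\label{eq:old2}
\Reg=O\Big(\sqrt{T\textstyle\sum_\ell\delta_{\mathcal T}^\ell\Phi_\ell+T^2(\delta_{\mathcal S}^{2\kappa}+\delta_{\mathcal T}^{2k})}+\textstyle\sum_\ell\delta_{\mathcal T}^\ell\Phi_\ell\Big),
\end{equation}
where $\Phi_\ell$ is the total squared parameter error of the forecasts with lead $\ell$.

\section{Algorithm Design}

PDPC computes a \emph{plan} $\hat z\approx z^*$, which satisfies the dynamics only approximately. A separate feedback keeps the plant near the plan, as in tube MPC \cite{Tube}. The plan comes from an offline iteration spread over time. This idea is due to Li, Qu and Li \cite{LQL}, and the use of fresher forecasts in later iterations follows \cite{LL}. Our schedule spreads the iteration over communication rounds as well.

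Let $\mathcal F$ be the class of $\mu$-strongly convex, $L$-smooth functions that attain the minimum value $0$ at the origin. The nodes know $(\mu,L,\sigma_-,\sigma_+,a)$, and hence
\begin{equation}\label{eq:const}
\chi=\frac{L\sigma_+^2}{\mu\sigma_-^2},\qquad \rho=\frac{\sqrt\chi-1}{\sqrt\chi+1},\qquad \rho_0=\frac{\sigma_+-\sigma_-}{\sigma_++\sigma_-},\qquad \omega=\frac{\kappa+1}{\kappa+2}.
\end{equation}

\subsection{Exact Forecast}

\textbf{The plan.} Put $m=\sigma_-^2/L$, $\beta=(1/\mu-1/L)^{1/2}$, $\gamma=\chi^{-1/2}$ and $\alpha=2\rho/(1-\rho^2)$. For $h\in\mathcal F$ and $\beta>0$, define
\begin{equation}\label{eq:res}
R_h(y)=\frac{z-\nabla h(z)/L}{\beta},\qquad\text{where $z$ solves}\quad (1-\gamma)\big(z-\nabla h(z)/L\big)+\gamma\beta^2\nabla h(z)=\beta y.
\end{equation}
The left side of the last equation is the gradient of a strongly convex function, so $z$ is unique. The equation separates over nodes and blocks, and $R_h(0)=0$. If $\beta=0$, set $R_h=0$.

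The iteration has \emph{layers} $j=n,n-1,\dots,0$, numbered by how many iterations remain. Layer $j$ uses data $(b^j,h^j)$, which ideally equal $(b,h)$. Start with $v^n,v^{n+1},\nu^n,\nu^{n+1}$ equal to zero, and for $j=n,\dots,1$ compute
\begin{equation}\label{eq:iter}
\begin{aligned}
\lambda^j&=(b^j-\beta Jv^j-\nu^j)/m,\qquad \xi^j=J^\top\lambda^j,\\
p^j&=R_{h^j}\big(\alpha(v^j-\rho v^{j+1})+\gamma\beta\xi^j\big),\\
\pi^j&=\alpha(\nu^j-\rho\nu^{j+1})+\gamma(J\xi^j-\sigma_-^2\lambda^j)/L,\\
(v^{j-1},\nu^{j-1})&=\rho^2(v^{j+1},\nu^{j+1})+(1-\rho^2)(p^j,\pi^j).
\end{aligned}
\end{equation}
The last layer produces the plan:
\begin{equation}\label{eq:out}
\lambda^0=(b^0-\beta Jp^1-\pi^1)/m,\qquad \hat z=\beta p^1+J^\top\lambda^0/L.
\end{equation}
This is a heavy-ball iteration \cite{GV,Polyak} with a resolvent step; for related accelerated methods see \cite{Salim,ProxITEM}. It serves only as a tool. We analyze it in full because we need its exact rate when the data change between layers.

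Call $\pi^{j+1},\nu^j,\lambda^j$ the \emph{dual} variables of layer $j$, and $\xi^j,p^j,v^{j-1}$ its \emph{primal} variables. The primal variable of layer $0$ is $\hat z$. We write $(j,s)$ for block $s$ of layer $j$. The vector $J^\top\lambda$ has $x_s$-component $\lambda_{s-1}-A_s^\top\lambda_s$ and $u_s$-component $-B_s^\top\lambda_s$, with $\lambda_T=0$. So, apart from its own data and its own earlier variables in block $s$, a node needs only the following.
\begin{itemize}
\item[(D1)] For primal $(j,s)$: its neighbours' dual $(j,s)$ and its own dual $(j,s-1)$.
\item[(D2)] For dual $(j,s)$: its neighbours' primal $(j+1,s)$ and its own primal $(j+1,s+1)$.
\end{itemize}

\textbf{The schedule.} Number all rounds consecutively, so that step $t$ consists of rounds $\bk t+1,\dots,\bk(t+1)$. Set
\begin{equation}\label{eq:sched}
n=\lfloor\omega(k-2)\rfloor,\qquad d(j,s)=\bk-j+\max\{s-j,\ \bk(s-j)\}.
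\end{equation}
Dual $(j,s)$ is computed just after round $d(j,s)-1$, and primal $(j,s)$ just after round $d(j,s)$. Both use the tuple for time $s$ issued in the step that contains round $d(j,s)-1$. If $d(j,s)\le2$, we call $(j,s)$ \emph{cold}; we then set $b^j_s=0$ and compute nothing.

\textbf{The feedback.} Write $\hat z_t=(\hat x_t,\hat u_t)$ and $\hat x_0=x_0$. The applied input is $u_t=\hat u_t+\tilde u_t$. The deviation $e_t=x_t-\hat x_t$ then obeys
\begin{equation}\label{eq:err}
e_{t+1}=A_te_t+B_t\tilde u_t+r_t,\qquad e_0=0,\qquad r=b-J\hat z.
\end{equation}
If $a<1$, take $\tilde u=0$ and put $\tau=n_1=0$. Otherwise let $\kappa_*\ge1$ be the least integer with $a^2\rho_0^{\kappa_*}<1$. Choose the least $\tau\ge2$ such that, with $n_1=\lfloor\kappa_*\tau/2\rfloor$,
\begin{equation}\label{eq:tau}
\frac{2a}{\sigma_-}\Big(\rho_0^{\tau-1}+\tau\sigma_+a^\tau\rho_0^{n_1}\Big)\le\frac12.
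\end{equation}
Such a $\tau$ exists because $a\rho_0^{\kappa_*/2}<1$.

For $q\ge1$, Chebyshev approximation gives a polynomial $P_q$ of degree at most $q-1$ with
\begin{equation}\label{eq:cheb}
|1-xP_q(x)|\le2\rho_0^q\qquad\text{for }x\in[\sigma_-^2,\sigma_+^2].
\end{equation}
Divide time into \emph{epochs} starting at $t_l=l\tau$. With $\mathsf J=J_{t_l,t_{l+1}}$, let $\mathsf K_le$ be the input part of
\begin{equation}\label{eq:gain}
\mathsf J^\top P_{n_1}(\mathsf J\mathsf J^\top)\,(A_{t_l}e,0,\dots,0).
\end{equation}
For a final incomplete epoch take $\mathsf K_l=0$. During epoch $l$ the inputs $\tilde u$ are $\mathsf K_l\bar e_l$. Here $\bar e_0=0$, and $\bar e_{l+1}$ is the prediction of $e_{t_{l+1}}$ obtained by running \eqref{eq:err} from $e_{t_l}$ with $r=0$.

\begin{algorithm}[h]\caption{Pipelined Distributed Predictive Control (PDPC) at node $i$}
\begin{algorithmic}
\For{$t=0,\dots,T-1$}
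\State Receive the tuples for times $t,\dots,t+k-1$.
\For{each of the $\bk$ rounds}
\State Exchange plan and feedback variables with the neighbours; after the first round, measure $x_t[i]$.
\State Compute the blocks of \eqref{eq:iter}--\eqref{eq:out} that are due according to \eqref{eq:sched}.
\State Advance the computation of the next epoch's inputs $\mathsf K_{l+1}\bar e_{l+1}$.
\EndFor
\State Apply $u_t[i]=\hat u_t[i]+\tilde u_t[i]$.
\EndFor
\end{algorithmic}
\end{algorithm}

After the first step, each layer advances by at most one block per step. A node therefore solves $O(k)$ problems per step, each in its own variables, and never transmits a cost function.

\textbf{The non-relaying variant.} Here $n=\min\{k-1,\lfloor\kappa/2\rfloor-n_1-1\}$. Block $(j,s)$ uses the tuples issued at time $(s-j)^+$, and no block is cold. The inputs $\tilde u$ in epoch $l$ are $\mathsf K_le_{t_l}$. Each node computes everything it needs from its own record of its $\kappa$-hop neighbourhood.

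\subsection{Extending to Uncertain Forecast}
Neither algorithm changes. The blocks of $b^j$ and $h^j$ are formed from the estimates in the tuples specified above, so different layers may see different versions of the same data.

\section{Main Results}
\subsection{Exact Forecast}

\begin{assumption}\label{as:sys}
The system is $(\sigma_-,\sigma_+,a)$-regular.
\end{assumption}
\begin{assumption}\label{as:cost}
All $f_t[i]$ and $c_t[i]$ belong to $\mathcal F$.
\end{assumption}

Both follow from the assumptions of \cite{XKQ}, and their constants satisfy
\[
\delta\ge1-\chi^{-2},\qquad\text{whereas}\qquad \rho\le1-\chi^{-1/2}
\]
(see Appendix B). We assume nothing about $\mathcal G$. Let $D$ be a bound on $\max_t\norm{w_t}$. The quantity $S_0=\sum_s\rho^{s/2}\norm{b_s}^2$ measures the initial state and the first few disturbances.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:sys} and \ref{as:cost}, there are constants $C$, $k_0$, $\kappa_0$ and $\vartheta<1$, depending only on $(\mu,L,\sigma_-,\sigma_+,a)$, such that the following hold for all $k\ge k_0$.

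(a) If $a^2\rho_0^\kappa<1$, then PDPC is $(k,\kappa)$-local and satisfies
\begin{align}
\norm{x_t}&\le C\big(\vartheta^t\norm{x_0}+D\big)\qquad(0\le t\le T),\label{eq:iss}\\
\Reg&\le C\big(\rho^{2\omega k}\,\cost(OPT)+\rho^\kappa S_0\big).\label{eq:reg}
\end{align}

(b) If $\kappa\ge\kappa_0$, then the non-relaying variant satisfies Definition \ref{def:local}, the bound \eqref{eq:iss}, and
\begin{equation}\label{eq:cr}
\Reg\le C\big(\rho^{2k}+\rho^\kappa\big)\cost(OPT).
\end{equation}
\end{theorem}

The minimum-norm solution of $Jz=b$ shows that $\cost(OPT)\le C(\norm{x_0}^2+D^2T)$. Also $S_0\le C(\norm{x_0}^2+D^2)$. For bounded data, \eqref{eq:reg} is therefore $O(\rho^{2\omega k}T+\rho^\kappa)$, to be compared with \eqref{eq:old1}. A \emph{fixed} radius and $k=\Theta(\log T)$ give regret bounded independently of $T$. If $a<1$, even $\kappa=0$ is allowed.

Part (b) improves \eqref{eq:old1} on the data that DTPC itself reads, provided that a node remembers its past observations. The bound \eqref{eq:reg} also implies \eqref{eq:cr}, since $S_0\le C\,\cost(OPT)$ and $\rho^{2\omega k}\le\rho^{2k-1}+\rho^\kappa$.

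The next theorem shows that the two exponents and the condition on $\kappa$ are sharp. All of its instances are time-invariant systems on the $N$-cycle, with scalar nodes, node costs $x^2/2$ and $u^2/2$, $x_0=0$, and exact forecasts. The controller may be randomized and may know everything except $w$ in advance.

\begin{theorem}\label{thm:lower}
For every $\chi>1$ there are $c>0$ and two families of systems with condition number $\chi$ and $a<1$ such that, for all $k\ge1$ and $\kappa\ge0$, the following hold.

(a) In the first family, let $N,T>2k$ and let the $w_t[i]$ be independent random signs. Every $(k,\kappa)$-local controller has $\mathbb E\,\Reg\ge c\rho^{2\omega k}NT$, while $\cost(OPT)\le NT/(2\sigma_-^2)$.

(b) In the second family, let $N\ge2\kappa+8$ be even and let the only disturbance be a random sign $w_0[0]$. Every $(k,\kappa)$-local controller has $\mathbb E\,\Reg\ge c\rho^\kappa$, while $S_0=1$ and $\cost(OPT)\le1/2$. If instead all $w_t[i]$ are independent random signs, then DTPC has $\mathbb E\,\Reg\ge c\rho^\kappa NT$.

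(c) Separately, let $a>1$, $\rho_0\in(0,1)$ and $\kappa$ satisfy $a^2\rho_0^\kappa>1$. There are $G>1$ and a family of regular systems with these values of $a$ and $\rho_0$ that has the following property. Let the only disturbance be a random sign $w_s[0]$ at some time $s<T$, and let $N>2\bk T+4$. Then for every $k$, every $(k,\kappa)$-local controller has $\mathbb E\norm{x_T}\ge c_kG^{T-s}$, where $c_k>0$ is independent of $N$, $T$ and $s$.
\end{theorem}

By (b), DTPC itself cannot satisfy \eqref{eq:reg}. By (c) and Theorem \ref{thm:main}(a), the critical radius for stabilization uniformly in $N$ is $2\log a/\log(1/\rho_0)$.

\subsection{Uncertain Forecast Case}

\begin{assumption}\label{as:unc}
All forecast node costs belong to $\mathcal F$, and $D$ also bounds every $\norm{\hat w_{s|t}}$.
\end{assumption}

We measure the error at lead $\ell$ along the optimal trajectory:
\[
E_\ell=\sum_{s\ge\ell}\Big(\norm{\hat w_{s|s-\ell}-w_s}^2+\norm{\nabla\hat f_{s|s-\ell}(x_s^*)-\nabla f_s(x_s^*)}^2+\norm{\nabla\hat c_{s+1|s-\ell}(u_s^*)-\nabla c_{s+1}(u_s^*)}^2\Big).
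\]
Terms that refer to nonexistent variables or forecasts are omitted.

\begin{theorem}\label{thm:unc}
Under Assumptions \ref{as:sys}--\ref{as:unc}, Theorem \ref{thm:main} holds for uncertain forecasts, with \eqref{eq:iss} unchanged and with
\begin{equation}\label{eq:unc}
C\Big(\sum_{\ell=0}^{k-1}\rho^{\omega\ell}\sqrt{E_\ell}\Big)^2
\end{equation}
added to the right side of \eqref{eq:reg}. The same term, with $\omega$ replaced by $1$, is added to \eqref{eq:cr}.
\end{theorem}

In the parametric model of \cite{XKQ} we have $E_\ell\le C(1+\norm{x_0}+D)^2\Phi_\ell$ (Appendix B). Thus the square root in \eqref{eq:old2} disappears, and so do the conditions on forecast accuracy. Two examples illustrate the bound.
\begin{itemize}
\item Suppose the parameter errors are $O(t^{-1/2}(\delta+\epsilon)^{-\ell/2})$, as in the first example of \cite{XKQ}. Since $\rho^{2\omega}\le\rho\le\delta$, a fixed $\kappa$ and $k=\Theta(\log T)$ give regret $O(\log T)$. The bound there is $O(\sqrt{T\log T})$, with $\kappa=\Theta(\log T)$.
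\item In Theorem \ref{thm:lower}(a), let the disturbance forecasts be exact at leads below $\ell$ and zero at larger leads, where $1\le\ell<k$. Then \eqref{eq:unc} is $O(\rho^{2\omega\ell}NT)$. Any controller effectively has horizon $\ell$, so it incurs regret of this order. The decay of the weights in \eqref{eq:unc} is therefore optimal.
\end{itemize}

\section{Proof}
We prove Theorems \ref{thm:main} and \ref{thm:unc} together, with $k_0=\max(4,2\tau)$ and $\kappa_0=2n_1+4$. These values ensure $n\ge1$.

\textbf{Step 1}: Bound the error of the plan, and check that it can be computed on schedule.

\textbf{Step 2}: Show that the feedback is local and stable, and deduce ISS.

\textbf{Step 3}: Bound the regret by the square of the error of the plan.

\textbf{Step 4}: Prove Theorem \ref{thm:lower} by limiting how far information can travel.

\subsection{Proof of Step 1}

\begin{theorem}\label{thm:plan}
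Let $n\ge1$, and let $h,h^0,\dots,h^n\in\mathcal F$. Put $\varepsilon_j=\norm{b^j-b}+\norm{\nabla h^j(z^*)-\nabla h(z^*)}$. The output of \eqref{eq:iter}--\eqref{eq:out} satisfies
\begin{equation}\label{eq:plan}
\norm{\hat z-z^*}\le C\Big(\rho^n\norm{z^*}+\sum_{j=0}^n\rho^j\varepsilon_j\Big).
\end{equation}
\end{theorem}

We use the following properties of the resolvent, proved in Appendix A. Let $\lambda^*$ be the multiplier with $\nabla h(z^*)=J^\top\lambda^*$. Put $p^*=(z^*-\nabla h(z^*)/L)/\beta$, or $p^*=0$ if $\beta=0$. In either case $z^*=\beta p^*+J^\top\lambda^*/L$.

\begin{lemma}\label{lem:res}
Let $h'\in\mathcal F$. The map $R_{h'}$ is firmly nonexpansive, that is, $2R_{h'}-I$ is $1$-Lipschitz. Moreover,
\[
\norm{R_{h'}\big((1-\gamma)p^*+\gamma\beta J^\top\lambda^*\big)-p^*}\le C\norm{\nabla h'(z^*)-\nabla h(z^*)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:plan}]
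Let $S=((JJ^\top-\sigma_-^2I)/L)^{1/2}$ and $K=[\,\beta J\ \ S\,]$. Then
\[
KK^\top=JJ^\top/\mu-mI\preceq m(\chi-1)I.
\]
Define $\mathcal R^j(y,\tilde y)=(R_{h^j}(y),\tilde y)$, which is firmly nonexpansive. Starting from $V^n=V^{n+1}=0$, consider
\begin{equation}\label{eq:lift}
\lambda^j=\frac{b^j-KV^j}{m},\qquad q^j=\mathcal R^j\big(\alpha(V^j-\rho V^{j+1})+\gamma K^\top\lambda^j\big),\qquad V^{j-1}=\rho^2V^{j+1}+(1-\rho^2)q^j.
\end{equation}
Write $V^j=(v^j,\tilde v^j)$ and $q^j=(p^j,\tilde p^j)$. With $\nu^j=S\tilde v^j$ and $\pi^j=S\tilde p^j$, this is exactly \eqref{eq:iter}, and $\lambda^0=(b^0-Kq^1)/m$. The nonlocal matrix $S$ appears only in the analysis.

Put $q^*=(p^*,S\lambda^*)$ and $y^*=(1-\gamma)q^*+\gamma K^\top\lambda^*$. Then
\[
Kq^*+m\lambda^*=J(\beta p^*+J^\top\lambda^*/L)=b,
\]
and Lemma \ref{lem:res} gives $\norm{\mathcal R^j(y^*)-q^*}\le C\varepsilon_j$. Since $\norm{\lambda^*}\le L\norm{z^*}/\sigma_-$, we also have $\norm{q^*}\le C\norm{z^*}$. Define
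\[
\Delta^j=V^j-q^*,\qquad X=I-\frac{2K^\top K}{m(\chi-1)},\qquad \psi^j=X\Delta^j-\rho\Delta^{j+1}.
\]
The matrix $X$ is symmetric with $\norm X\le1$, so $Y=(I-X^2)^{1/2}$ exists.

The constants satisfy $\alpha(1-\rho)=1-\gamma$ and $\gamma/\alpha=2/(\chi-1)$. Hence the argument of $\mathcal R^j$ in \eqref{eq:lift} equals
\[
y^*+\alpha\psi^j+(\gamma/m)K^\top(b^j-b).
\]
Firm nonexpansiveness and $(1-\rho^2)\alpha=2\rho$ give
\[
\norm{(1-\rho^2)\big(\mathcal R^j(y^*+\alpha\psi^j)-\mathcal R^j(y^*)\big)-\rho\psi^j}\le\rho\norm{\psi^j}.
\]
Since $\mathcal R^j$ is $1$-Lipschitz, it follows that
\begin{equation}\label{eq:key}
\norm{(1-\rho^2)(q^j-q^*)-\rho\psi^j}\le\rho\norm{\psi^j}+C\varepsilon_j.
\end{equation}
By the last equation of \eqref{eq:lift}, the vector on the left of \eqref{eq:key} is $\Delta^{j-1}-\rho X\Delta^j$.

Consider the energy $\Lambda_j^2=\norm{\Delta^j}^2-2\rho\langle X\Delta^j,\Delta^{j+1}\rangle+\rho^2\norm{\Delta^{j+1}}^2$, of the type used for leapfrog schemes. Completing the square in two ways gives
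\[
\Lambda_j^2=\norm{\psi^j}^2+\norm{Y\Delta^j}^2,\qquad \Lambda_{j-1}^2=\norm{\Delta^{j-1}-\rho X\Delta^j}^2+\rho^2\norm{Y\Delta^j}^2.
\]
So \eqref{eq:key} implies $\Lambda_{j-1}\le\rho\Lambda_j+C\varepsilon_j$, and also $\norm{q^1-q^*}\le C(\Lambda_1+\varepsilon_1)$. Initially $\Lambda_n\le2\norm{q^*}$. Finally,
\[
\hat z-z^*=\beta(p^1-p^*)+J^\top\big(b^0-b-K(q^1-q^*)\big)/(mL),
\]
which proves \eqref{eq:plan}.
\end{proof}

\begin{lemma}\label{lem:sched}
The schedule \eqref{eq:sched} can be carried out by a $(k,\kappa)$-local controller, and delivers $\hat z_t[i]$ by the end of step $t$. A block $(j,s)$ that is not cold uses a tuple of lead at most $j/\omega+1$. A cold block has $j\ge(\kappa+s-1)/2$.
\end{lemma}
\begin{proof}
From \eqref{eq:sched},
\[
d(j,s+1)\ge d(j,s)+1,\qquad d(j+1,s+1)=d(j,s)-1,\qquad\text{and hence}\quad d(j+1,s)\le d(j,s)-2.
\]
Thus every variable that (D1) or (D2) requires from a neighbour is computed at least one round earlier. Every required variable of the node itself is computed no later. Also $d(0,t)=\bk(t+1)$ is the last round of step $t$.

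A cold block depends only on cold blocks and on $b_s^j=0$. Its variables therefore vanish whatever costs are used, and in the analysis we assign it the true costs. Every other block is computed after round $2$ at the earliest, when $A_0x_0$ is available. As $d(j,s)\ge\bk+s-2j$, a cold block has $j\ge(\kappa+s-1)/2$.

For a block that is not cold, let $t$ be the step containing round $d(j,s)-1$. Then $0\le t\le s$, because $d(j,s)\le d(0,s)$. If $s<j$, the lead $s-t$ is less than $j$. If $s\ge j$, then
\[
s-t\le s+1-\frac{d(j,s)-1}{\bk}=j+\frac{j+1}{\bk}\le\frac j\omega+1.
\]
For $j\le n$ this is at most $k-1$, so the tuple exists.
\end{proof}

By Lemma \ref{lem:sched}, PDPC has
\[
\varepsilon_j\le C\sum_{\ell\le j/\omega+1}\sqrt{E_\ell}+\sum_{s\le2j+1-\kappa}\norm{b_s}.
\]
Insert this in \eqref{eq:plan} and sum over $j$ first. Since $n\ge\omega k-3$, we obtain
\begin{equation}\label{eq:planA}
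\norm{\hat z-z^*}\le C\Big(\rho^{\omega k}\norm{z^*}+\rho^{\kappa/2}\sum_s\rho^{s/2}\norm{b_s}+\sum_{\ell<k}\rho^{\omega\ell}\sqrt{E_\ell}\Big).
\end{equation}

Induction on (D1) and (D2) also gives the following locality property.
\begin{itemize}
\item[(D3)] $\hat z_t[i]$ depends on the data of layer $j$ only through blocks $t-j-1,\dots,t+j$, at nodes within distance $2j+1$ of $i$.
\end{itemize}
In the non-relaying variant, $\hat z_t[i]$ thus depends only on tuples issued by time $t$ and on $x_0$, within distance $2n+2\le\kappa-2n_1$ of $i$. Layer $j$ uses leads at most $j\le k-1$. Hence \eqref{eq:plan} gives
\begin{equation}\label{eq:planB}
\norm{\hat z-z^*}\le C\Big((\rho^k+\rho^{\kappa/2})\norm{z^*}+\sum_{\ell<k}\rho^\ell\sqrt{E_\ell}\Big).
\end{equation}

\subsection{Proof of Step 2 (ISS)}

\begin{lemma}\label{lem:fb}
In both variants the feedback respects Definition \ref{def:local}. There is $\vartheta_1\in(0,1)$, depending only on $(\sigma_-,\sigma_+,a)$, such that
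\begin{equation}\label{eq:fb}
\norm{e_t}+\norm{\tilde u_t}\le C\sum_{s<t}\vartheta_1^{t-s}\norm{r_s}.
\end{equation}
\end{lemma}
\begin{proof}
For $a<1$ this is immediate, so let $a\ge1$.

\emph{Locality.} Computing \eqref{eq:gain} takes $2n_1$ rounds: one for $A_{t_l}$, and one for each of the $2n_1-1$ multiplications by $\mathsf J$ or $\mathsf J^\top$. In PDPC, each node knows its part of $e_{t_l}$ and of the inputs for epoch $l$ at the end of step $t_l$. The prediction $\bar e_{l+1}$ takes $\tau$ rounds. So $\mathsf K_{l+1}\bar e_{l+1}$ takes
\[
\tau+2n_1\le(\kappa_*+1)\tau\le\bk\tau
\]
rounds, and is ready by the end of step $t_{l+1}$. The matrices involved have lead less than $2\tau\le k$. In the non-relaying variant, node $i$ needs $e_{t_l}$ within distance $2n_1$, and it can compute this by (D3).

\emph{Contraction.} Let $M_le$ be the state reached at the end of a complete epoch $l$, starting from $e$, under the inputs $\mathsf K_le$ and with $r=0$. Put $\mathsf b=(A_{t_l}e,0,\dots,0)$ and
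\[
\mathsf z_q=\mathsf J^\top P_q(\mathsf J\mathsf J^\top)\mathsf b,\qquad \mathsf z_\infty=\mathsf J^\top(\mathsf J\mathsf J^\top)^{-1}\mathsf b.
\]
Then $\mathsf z_\infty$ is an exact trajectory from $e$, and \eqref{eq:cheb} gives $\norm{\mathsf z_q-\mathsf z_\infty}\le2\rho_0^qa\norm e/\sigma_-$.

We now argue as in \cite{DMS}. The matrix $\mathsf J\mathsf J^\top$ is block tridiagonal in time, so the last of the $\tau$ blocks of $P_{\tau-1}(\mathsf J\mathsf J^\top)\mathsf b$ vanishes. That block is the final state of $\mathsf z_{\tau-1}$. Hence the final state of $\mathsf z_\infty$ has norm at most $2\rho_0^{\tau-1}a\norm e/\sigma_-$. Replacing the inputs of $\mathsf z_\infty$ by those of $\mathsf z_{n_1}$ moves the final state by at most $\tau a^\tau\sigma_+\norm{\mathsf z_{n_1}-\mathsf z_\infty}$, since $\norm{B_t}\le\sigma_+$. By \eqref{eq:tau}, $\norm{M_l}\le1/2$.

\emph{Stability.} Let $\mathsf A_l$ be the open-loop transition matrix of epoch $l$. Let $\mathsf r_l$ be the effect of that epoch's residuals $r_t$ on its final state, with $\mathsf r_{-1}=0$. Then $\norm{\mathsf A_l}\le a^\tau$ and $\norm{\mathsf r_l}\le a^\tau\sum_{t_l\le t<t_{l+1}}\norm{r_t}$. In PDPC,
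\[
e_{t_l}=\bar e_l+\mathsf r_{l-1},\qquad \bar e_{l+1}=M_l\bar e_l+\mathsf A_l\mathsf r_{l-1}.
\]
In the non-relaying variant, $e_{t_{l+1}}=M_le_{t_l}+\mathsf r_l$. Both recursions contract by $1/2$ per epoch. Since $\norm{\mathsf K_l}\le C$ and $\tau\le C$, we get \eqref{eq:fb} with $\vartheta_1=2^{-1/\tau}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:iss}]
Fix $t$. By (D3), we may set $b_s^j=0$ whenever $|s-t|>j+1$ without changing $\hat z_t$. Apply Theorem \ref{thm:plan} to these modified layers, with reference data $b=0$. Then $z^*=0$, and all cost errors vanish because $\nabla h^j(0)=0$. Since $\norm{b_s^j}\le D+a\norm{x_0}\mathbf 1_{\{s=0\}}$, we get
\begin{equation}\label{eq:point}
\norm{\hat z_t}\le C\sum_j\rho^j\sum_{|s-t|\le j+1}\norm{b_s^j}\le C\big(D+\rho^t\norm{x_0}\big).
\end{equation}
The same bound follows for $r_t=b_t-(J\hat z)_t$. Now \eqref{eq:fb} and $x_t=\hat x_t+e_t$ give \eqref{eq:iss} for a fixed $\vartheta\in(\max(\rho,\vartheta_1),1)$. The accuracy of the forecasts was not used.
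\end{proof}

\subsection{Proof of Step 3 (Regret)}
Let $z$ be the actual trajectory. By \eqref{eq:fb} and Young's convolution inequality, $\norm{z-\hat z}\le C\norm r$. Since $r=J(z^*-\hat z)$, this gives $\norm{z-z^*}\le C\norm{\hat z-z^*}$.

Both $z$ and $z^*$ satisfy the dynamics, so
\[
\langle\nabla h(z^*),z-z^*\rangle=\langle\lambda^*,J(z-z^*)\rangle=0.
\]
The first-order term in the regret therefore vanishes, and smoothness gives
\begin{equation}\label{eq:quad}
\Reg=h(z)-h(z^*)\le\tfrac L2\norm{z-z^*}^2\le C\norm{\hat z-z^*}^2.
\end{equation}
Strong convexity gives $\norm{z^*}^2\le2\,\cost(OPT)/\mu$. The Cauchy--Schwarz inequality gives $(\sum_s\rho^{s/2}\norm{b_s})^2\le CS_0$. Substituting \eqref{eq:planA} or \eqref{eq:planB} in \eqref{eq:quad} completes the proof of Theorems \ref{thm:main} and \ref{thm:unc}. \qed

\subsection{Proof of Step 4 (Lower Bounds)}
The following lemma accounts for signalling through the plant as well as for messages.

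\begin{lemma}\label{lem:cone}
Run a $(k,\kappa)$-local controller, with a fixed random seed, on two instances that differ only in $w_s[i_0]$. Put $t_0=(s-k+1)^+$. The runs agree before step $t_0$. For $t\ge t_0$, their states $x_t$ differ only within distance $\bk(t-t_0)+1$ of $i_0$, and their inputs $u_t$ differ only within distance $\bk(t-t_0+1)$.
\end{lemma}
\begin{proof}
We show by induction that, at the start of step $t$, the nodes' knowledge differs only within distance $\bk(t-t_0)$, and the states only within one more hop. This holds at $t_0$. After the first round and the measurement, knowledge differs only within distance $\bk(t-t_0)+1$. The other $\kappa$ rounds extend this to $\bk(t-t_0+1)$, which covers $u_t$. The dynamics add one hop for $x_{t+1}$.
\end{proof}

In all instances below, $z^*=J^\top(JJ^\top)^{-1}w$ and $\Reg=\frac12\norm{z-z^*}^2$. Also $\cost(OPT)\le\norm w^2/(2\sigma_-^2)$. We use the following observation. Suppose that one of the independent signs has coefficient $\zeta$ in $u_t^*[i]$ and does not affect $u_t[i]$. Conditioning on everything else then gives
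\begin{equation}\label{eq:var}
\mathbb E\,(u_t[i]-u_t^*[i])^2\ge\zeta^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Take $a=\sqrt\rho$ and $g^2=a(\rho+1/\rho)-1-a^2$, which is positive because $\rho<a<1$. Let
\[
x_{t+1}[i]=a\,x_t[i-1]+g\,u_t[i]+w_t[i].
\]
The problem decouples along the lines $\{(t,i+t):0\le t<T\}$. On each line, $JJ^\top$ is a tridiagonal matrix $H$ with off-diagonal entries $-a$. Its diagonal entries are $1+a^2+g^2$, except for the first, which is $1+g^2$. The matrix $H-g^2I$ is the Gram matrix of the identity minus $a$ times a shift. So the spectrum of $H$ lies between
\[
\sigma_\pm^2=(1\pm a)^2+g^2=a(1\pm\rho)^2/\rho,
\]
whose ratio is $\chi$. The same bounds hold on every time interval.

Adding $a^2$ to the first entry of $H$ gives $H'=(a/\rho)\,\mathrm{tridiag}(-\rho,1+\rho^2,-\rho)$. Both matrices are positive definite with nonpositive off-diagonal entries, so their inverses are entrywise nonnegative. Therefore $H^{-1}-H'^{-1}=H^{-1}(H'-H)H'^{-1}$ is entrywise nonnegative. The leading minors of $(\rho/a)H'$ are $\Theta_q=(1-\rho^{2q+2})/(1-\rho^2)$. The cofactor formula then gives
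\[
H^{-1}[t,t+l]\ge\frac\rho a\,\rho^l\,\frac{\Theta_t\Theta_{T-1-t-l}}{\Theta_T}\ge\frac\rho a(1-\rho^2)\rho^l.
\]
The coefficient of $w_{t+l}[i+l]$ in $u_t^*[i]$ is $-gH^{-1}[t,t+l]$.

Choose $l=\lfloor\omega k\rfloor+1\le k$. Then $l>\bk(k-l)$, so by Lemma \ref{lem:cone} the sign $w_{t+l}[i+l]$ does not affect $u_t[i]$. Summing \eqref{eq:var} over the $N(T-l)\ge NT/2$ pairs $(t,i)$ with $t+l<T$ proves the claim.
\end{proof}

The other two parts use the system
\begin{equation}\label{eq:ex}
x_{t+1}[i]=a\,x_t[i-1]+g\big(u_t[i+1]-\eta\,u_t[i-1]\big)+w_t[i],\qquad 0<\eta<1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
Take $a=0$, $\eta=\sqrt\rho$ and $g^{-2}=\eta(\rho+1/\rho)-1-\eta^2$. The time steps decouple, and each block of $JJ^\top$ equals $H=I+BB^\top$. On the even nodes, and likewise on the odd nodes, $H$ is $g^2\eta/\rho$ times the circulant with entries $(-\rho,1+\rho^2,-\rho)$. Its spectrum thus lies between $\sigma_\pm^2=g^2\eta(1\pm\rho)^2/\rho$, whose ratio is $\chi$. Also $H\succeq I$, so $\cost(OPT)\le\norm w^2/2$.

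Let $\lambda$ be the column of $H^{-1}$ for node $0$. Direct substitution shows that it vanishes on odd nodes and that
\[
\lambda[2l]=\frac{\rho}{g^2\eta(1-\rho^2)}\cdot\frac{\rho^l+\rho^{N/2-l}}{1-\rho^{N/2}}\qquad(0\le l\le N/2).
\]
This decreases in $l$ up to $N/4$. Take $l=\lfloor\kappa/2\rfloor+1$, so that $l+1\le N/4$. The coefficient of $w_t[0]$ in $u_t^*[2l+1]$ has absolute value
\[
g\big(\lambda[2l]-\eta\lambda[2l+2]\big)\ge g(1-\eta)\lambda[2l]\ge c'\rho^{\kappa/2},
\]
where $c'>0$ depends only on $\chi$. Since $2l+1>\bk$, the sign $w_0[0]$ does not affect $u_0[2l+1]$. Now \eqref{eq:var} gives the first claim.

When $A=0$, the local problem of DTPC also decouples over time. Its input $u_t[i]$ then depends on the disturbances only through $w_t$ within distance $\kappa$ of $i$. So \eqref{eq:var} applies to every pair $(t,i)$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(c)]
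Choose $\eta<\rho_0$ with $G:=a\eta^{\kappa/2}>1$. For \eqref{eq:ex}, the spectrum of $JJ^\top$ on any time interval lies in
\[
\big[\,g^2(1-\eta)^2,\ (1+a)^2+g^2(1+\eta)^2\,\big].
\]
For large $g$, the system is therefore regular with $\sigma_-=g(1-\eta)$ and $\sigma_+=\sigma_-(1+\rho_0)/(1-\rho_0)$.

Fix the random seed, and let $\Delta x_t$ be the difference of the states in the runs with $w_s[0]=1$ and $w_s[0]=-1$. Label the nodes by the integers in $(-N/2,N/2]$. By Lemma \ref{lem:cone} and $N>2\bk T+4$, the differences of states and inputs do not wrap around the cycle.

Put $y_t=\sum_i\eta^{-i/2}\Delta x_t[i]$. The inputs do not affect this sum, because input $i$ enters it with weight
\[
g\big(\eta^{-(i-1)/2}-\eta\cdot\eta^{-(i+1)/2}\big)=0.
\]
Hence $y_{s+1}=2$ and $y_T=2(a\eta^{-1/2})^{T-s-1}$.

On the other hand, $\Delta x_T$ is supported on $|i|\le i_{\max}:=\bk(T-s+k-1)+1$. By the Cauchy--Schwarz inequality,
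\[
|y_T|\le(1-\eta)^{-1/2}\eta^{-i_{\max}/2}\norm{\Delta x_T}.
\]
Comparing the two expressions gives $\norm{\Delta x_T}\ge2c_kG^{T-s}$ for some $c_k>0$ independent of $N$, $T$ and $s$. The average of $\norm{x_T}$ over the two signs is at least $\norm{\Delta x_T}/2$.
\end{proof}

\section{Conclusion}
When nodes may pass on what they have computed, the communication radius need only be large enough to stabilize the plant. Beyond that point, the forecast horizon drives the regret per step to zero at the optimal rate $\rho^{2k(\kappa+1)/(\kappa+2)}$, on any graph. Optimality here refers to the worst case over systems with a given condition number, and particular systems may admit faster rates. We have not optimized the constants, which can be large near the threshold. The equality case $a^2\rho_0^\kappa=1$ is not decided, and neither is the effect of limiting the size of messages.

\section*{Appendix}
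\subsection*{A. Proof of Lemma \ref{lem:res}}
If $\beta=0$, then $R_{h'}=0$ and $p^*=0$, so both claims hold. Let $\beta>0$. If $p=R_{h'}(y)$ and $z$ is the corresponding solution in \eqref{eq:res}, then
\[
\beta p=z-\nabla h'(z)/L,\qquad \beta(y-p)=\gamma\big(\nabla h'(z)/\mu-z\big).
\]
Take two arguments $y$, and let $\Delta$ denote the resulting differences. Then
\[
\beta^2\langle\Delta p,\Delta y-\Delta p\rangle=\frac{\gamma}{\mu L}\Big((\mu+L)\langle\Delta z,\Delta\nabla h'\rangle-\mu L\norm{\Delta z}^2-\norm{\Delta\nabla h'}^2\Big).
\]
The bracket is nonnegative for every $\mu$-strongly convex, $L$-smooth function \cite[Theorem 2.1.12]{Nes}. Hence $\norm{2\Delta p-\Delta y}\le\norm{\Delta y}$, and in particular $R_{h'}$ is $1$-Lipschitz.

For the second claim, put $p'=(z^*-\nabla h'(z^*)/L)/\beta$ and $y'=(1-\gamma)p'+\gamma\beta\nabla h'(z^*)$. By \eqref{eq:res}, $R_{h'}(y')=p'$. With $y=(1-\gamma)p^*+\gamma\beta\nabla h(z^*)$, we get
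\[
\norm{R_{h'}(y)-p^*}\le\norm{y-y'}+\norm{p'-p^*}\le\Big(\beta+\frac2{\beta L}\Big)\norm{\nabla h'(z^*)-\nabla h(z^*)}.\qquad\qed
\]

\subsection*{B. Comparison with the Setting of \cite{XKQ}}
\emph{Regularity.} The assumptions of \cite{XKQ} give $\norm A,\norm B\le L$, and a gain $K_0$ with $\norm{K_0}\le L$ and $\norm{(A-BK_0)^t}\le L\gamma_0^t$ for some $\gamma_0<1$. Starting from rest, the feedback $u=-K_0x$ produces a trajectory of norm at most $L\sqrt{1+L^2}\,\norm w/(1-\gamma_0)$. So Assumption \ref{as:sys} holds with $a=L$, $\sigma_+=2L+1$ and $\sigma_-=(1-\gamma_0)/(L\sqrt{1+L^2})$.

\emph{Rates.} Lemma 2 of \cite{XKQ} uses $L_H=2L+1$ and a lower bound $\mu_J$ on the Gram matrix of the constraints. We may take $\sigma_+=L_H$ and $\sigma_-^2=\mu_J$. The constant $\mu_H$ defined there satisfies
\[
Q:=\frac{L_H}{\mu_H}\ge\frac{L_H^4}{\mu^2\mu_J}\ge\chi.
\]
Their spatial rate is therefore
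\[
\delta_{\mathcal S}=\frac12+\frac12\sqrt{\frac{Q^2-1}{Q^2+1}}\ge1-\chi^{-2}.
\]
By contrast, $\rho=1-2/(\sqrt\chi+1)\le1-\chi^{-1/2}$.

\emph{Forecast errors.} In \cite{XKQ}, the disturbances and the cost Hessians are $L$-Lipschitz in a parameter $\theta$, and all cost gradients vanish at the origin. Integrating the Hessian along a ray gives
\[
\norm{\nabla f_s(x,\theta)-\nabla f_s(x,\theta')}\le L\norm x\,\norm{\theta-\theta'},
\]
and likewise for $c_{s+1}$. Letting $n\to\infty$ with exact data in \eqref{eq:plan} and \eqref{eq:point} shows that $\norm{z_s^*}\le C(D+\norm{x_0})$. Hence $E_\ell\le C(1+\norm{x_0}+D)^2\Phi_\ell$.

\end{document}
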